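\documentclass[reqno,12pt]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\calD{\mathcal{D}}
\newcommand\calF{\mathcal{F}}
\newcommand\calH{\mathcal{H}}
\newcommand\calK{\mathcal{K}}
\newcommand\calP{\mathcal{P}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\qlb{\overline{\mathbb{Q}}_\ell}
\newcommand\pH{{}^p\!H}
\newcommand\Perv{\operatorname{Perv}}
\newcommand\Res{\operatorname{Res}}

\begin{document}
\title[Euler characteristic and the big cell]
{Euler characteristic of equivariant sheaves\\ and the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calF$ be a conjugation-equivariant $\ell$-adic perverse sheaf on a
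connected reductive group. A.~Braverman showed that $\chi(\calF)\geq 0$ when
$\calF$ is an intermediate extension from the regular semi-simple locus.
R.~Bezrukavnikov and A.~Yom Din removed this assumption with the help of
Braden's hyperbolic localization theorem.

We give a short proof of the general inequality. It consists of Artin vanishing
on the big cell, a matrix computation in a Bruhat cell and a count of
dimensions.
\end{abstract}
\maketitle

\section{The main theorem}

\subsection{Notations}\label{SS:not}
Varieties are taken over an algebraically closed field $k$ of arbitrary
characteristic, and $\ell$ is a prime invertible in $k$. We write $\calD(X)$ for
the bounded derived category of constructible $\qlb$-sheaves on $X$, $\Perv(X)$
for its perverse heart and $\pH^i$ for perverse cohomology. Functors are derived
and Tate twists are omitted. For $\calK\in\calD(X)$ put
\[
\chi(\calK)=\sum_i(-1)^i\dim H^i_c(X,\calK).
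\]
Ordinary cohomology gives the same number \cite{La}. The function $\chi$ is
additive in distinguished triangles and is preserved by the functors $f_!$.

Besides the usual formalism of $f_!$ we use two standard facts.
\begin{enumerate}
\item[(A)] (Artin vanishing, \cite[4.1.2, 4.1.3]{BBD}.) If $f$ is affine and
$\calP$ is perverse, then $\pH^i(f_!\calP)=0$ for $i<0$. If $f$ is finite, then
$f_!$ is t-exact.
\item[(B)] (\cite[4.2.4--4.2.6]{BBD}.) Let $f:\Gm\times Y\to Y$ be the
projection. If $\calP$ is perverse, then $\pH^i(f_!\calP)=0$ for $i>1$. The
functor $\calQ\mapsto f^!\calQ[-1]=\qlb[1]\boxtimes\calQ$ is t-exact and
preserves irreducibility of perverse sheaves.
\end{enumerate}
In the situation of (B) the K\"unneth formula gives
\begin{equation}\label{E:kunneth}
\chi(\qlb[1]\boxtimes\calQ)=0.
\end{equation}

The following result is due to O.~Gabber and F.~Loeser \cite{GL}. For
completeness a proof is included in Section~\ref{SS:torus}.

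\begin{Thm}\label{T:torus}
Every perverse sheaf $\calP$ on a torus satisfies $\chi(\calP)\geq0$.
\end{Thm}

Fix a connected reductive group $G$, and let $\Perv_G(G)$ be the category of
conjugation-equivariant perverse sheaves on it. All we need from equivariance is
that the pull-backs of the sheaf under the two maps $G\times G\to G$,
$(g,x)\mapsto gxg^{-1}$ and $(g,x)\mapsto x$, are isomorphic.

\begin{Thm}\label{T:main}
Every $\calF\in\Perv_G(G)$ satisfies $\chi(\calF)\geq 0$.
\end{Thm}

This is Conjecture 1.3 of \cite{Br}. It contains the main theorem of that paper
(Theorem 1.4), which is the case where $\calF$ is the intermediate extension of
its restriction to the regular semi-simple locus.

\medskip\noindent
{\it Remark.} The statement of Theorem~\ref{T:main} is known. For constructible
sheaves over $\mathbb{C}$ it was proved by V.~Kiritchenko \cite{Ki}, using
characteristic cycles. For $\ell$-adic sheaves it was proved by
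R.~Bezrukavnikov and A.~Yom Din \cite[Theorem 7.1]{BY}, whose argument is the
closest to ours. We borrow from them the plan of reducing to
Theorem~\ref{T:torus} through the parabolic restriction $\Res\calF$. They show
that $\Res\calF$ is perverse: one bound on its perverse cohomology comes from
dimension estimates for conjugacy classes, and the other is deduced from it by
Verdier duality and Braden's theorem \cite{Bra}. They then obtain
$\chi(\calF)=\chi(\Res\calF)$ by localization to the fixed points of a torus.

Our point is that perversity is needed only up to sheaves of Euler
characteristic zero. Up to such sheaves $\Res\calF$ is the direct image of
$\calF$ from the big cell, which is open and affine, so the second bound is just
(A). Both Braden's theorem and fixed point localization are thus replaced by the
elementary Lemma~\ref{L:cell}. Nor do we use the tools of \cite{Br}: the
Grothendieck--Springer map, intermediate extensions and Weyl group actions on
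cohomology. On the other hand, we do not recover the exactness of $\Res$, or the
formula for $\chi(\calF)$ in \cite[Proposition 2.3]{Br}.

\section{Proof of Theorem \ref{T:main}}

\subsection{Negligible complexes}\label{SS:negl}
Choose opposite Borel subgroups $B=TU$ and $B^-=TU^-$, where $T$ is a maximal
torus and $U$, $U^-$ are the unipotent radicals. Let $W$ be the Weyl group and
$q:B\to T$ the projection. Fix $\calF\in\Perv_G(G)$ and set
\[
\Res\calF=q_!(\calF|_B).
\]

For $\calK\in\calD(T)$ put $\chi_i(\calK)=\chi(\pH^i\calK)$, so that
$\chi(\calK)=\sum(-1)^i\chi_i(\calK)$. Following \cite[\S3.6]{GL}, call $\calK$
{\it negligible} if $\chi_i(\calK)=0$ for all $i$. By Theorem~\ref{T:torus}, the
condition $\chi=0$ passes to subquotients in $\Perv(T)$. Hence a direct summand
of a negligible complex is negligible. Also, if $\calK'\to\calK\to\calK''$ is a
distinguished triangle with $\calK'$ negligible, then the long exact sequence
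gives $\chi_i(\calK)=\chi_i(\calK'')$ for all $i$. In particular, extensions of
negligible complexes are negligible.

\begin{Lem}\label{L:cell}
Let $w\in W$, $w\neq1$. Let $X\subset BwB$ be an open subset with $XB=X$, and
let $f:X\to T$ be a morphism such that $f(xb)=f(x)q(b)$ for $x\in X$, $b\in B$.
Then $\calK=f_!(\calF|_X)$ is negligible.
\end{Lem}

\begin{proof}
Let $n$ represent $w$ and put $U_w=U\cap nU^-n^{-1}$. By the Bruhat
decomposition, $(u,b)\mapsto unb$ is an isomorphism $U_w\times B\to BwB$. For
$s\in T$ and $x=unb\in X$, let $s\star x$ be the conjugate of $x$ by $usu^{-1}$:
\[
s\star x=(usu^{-1})\,x\,(usu^{-1})^{-1}=un\cdot(n^{-1}sn)\,b\,(us^{-1}u^{-1}).
\]
This lies in the same coset $unB$ as $x$. So $\star$ is an action of $T$ on $X$,
and
\begin{equation}\label{E:shift}
f(s\star x)=(n^{-1}sn)s^{-1}f(x).
\end{equation}

Since $w\ne1$, there is a cocharacter $\lambda:\Gm\to T$ for which the
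cocharacter $\nu(z)=(n^{-1}\lambda(z)n)\lambda(z)^{-1}$ is non-trivial. Choose a
subtorus $T'\subset T$ such that $\mu:\Gm\times T'\to T$, $\mu(z,t)=\nu(z)t$, is
an isogeny. Put $X'=f^{-1}(T')$ and $a(z,x)=\lambda(z)\star x$. By
\eqref{E:shift} the square
\[
\begin{CD}
\Gm\times X' @>{a}>> X\\
@V{\mathrm{id}\times f}VV @VV{f}V\\
\Gm\times T' @>{\mu}>> T
\end{CD}
\]
is Cartesian. The element $a(z,x)$ is the conjugate of $x$ by
$u\lambda(z)u^{-1}$, which depends algebraically on $(z,x)$. Equivariance
therefore gives $a^*(\calF|_X)\simeq\qlb\boxtimes\calF|_{X'}$, and base change
gives $\mu^*\calK\simeq\qlb\boxtimes\calK|_{T'}$. By (A) and (B),
\[
\pH^i(\mu_!\mu^*\calK)\simeq
\mu_!\bigl(\qlb[1]\boxtimes\pH^{i-1}(\calK|_{T'})\bigr),
\]
so $\mu_!\mu^*\calK$ is negligible by \eqref{E:kunneth}. Finally, $\calK$ is a
direct summand of $\mu_!\mu^*\calK$. Indeed, $\mu$ is finite and flat, so the
adjunction map followed by the trace is multiplication by $\deg\mu$.
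\end{proof}

\begin{Prop}\label{P:res}
The complex $\Res\calF$ has the following properties.
\begin{enumerate}
\item $\chi(\Res\calF)=\chi(\calF)$.
\item $\chi_i(\Res\calF)=0$ for $i<0$.
\item $\pH^i(\Res\calF)=0$ for $i>0$.
\end{enumerate}
\end{Prop}

The proposition gives $\chi(\calF)=\chi(\pH^0(\Res\calF))$, which is
non-negative by Theorem~\ref{T:torus}. So it implies Theorem~\ref{T:main}.

\subsection{Proof of Proposition \ref{P:res}}
For $w\ne1$, Lemma~\ref{L:cell} with $X=BwB$ and $f(unb)=q(b)$ shows that
$\chi(\calF|_{BwB})=0$. Summing over the Bruhat cells we get
$\chi(\calF)=\chi(\calF|_B)$, which is (1).

For (2) consider the big cell $\Omega=U^-B\simeq U^-\times B$ and the map
$\pi:\Omega\to T$ given by $\pi(vb)=q(b)$ for $v\in U^-$, $b\in B$. As $B$ is
closed in $\Omega$, there is a distinguished triangle
\[
(\pi|_{\Omega\setminus B})_!(\calF|_{\Omega\setminus B})\longrightarrow
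\pi_!(\calF|_\Omega)\longrightarrow\Res\calF .
\]
The variety $\Omega\setminus B$ is stratified by the sets $X=\Omega\cap BwB$
with $w\neq1$, and Lemma~\ref{L:cell} applies to each of them with $f=\pi|_X$.
Hence the first term is negligible, and
$\chi_i(\Res\calF)=\chi_i(\pi_!(\calF|_\Omega))$ for all $i$. But $\Omega$ is
open in $G$ and affine, so $\calF|_\Omega$ is perverse and $\pi$ is affine. Thus
(2) follows from (A).

Part (3) is a count of dimensions. We agree that $\dim\emptyset=-\infty$.

\begin{Lem}\label{L:dim}
Let $S\subset G$ be closed and stable under conjugation, and let $r\geq0$. Let
$V\subset T$ be a non-empty locally closed subset such that
$2\dim(S\cap tU)\geq r$ for all $t\in V$. Then $\dim V\leq\dim S-r$.
\end{Lem}

\begin{proof}
Some irreducible component $Y$ of $S\cap VU$ has $\dim Y\geq\dim V+r/2$.
Consider the map $m:G\times Y\to S$, $m(g,y)=g^{-1}yg$, and put $M=m^{-1}(Y)$.
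As $G\times Y$ is irreducible, every non-empty fiber of $m$ has dimension at
least $\dim G+\dim Y-\dim S$. The fibers over points of $Y$ are non-empty, so
\[
\dim M\geq \dim G+2\dim Y-\dim S\geq\dim G+2\dim V+r-\dim S.
\]

Now project $M$ to $G$. The fiber over $g$ is contained in $VU\cap gBg^{-1}$.
This set maps to $V$ by $q$, and the non-empty fibers of that map are cosets of
$U\cap gBg^{-1}$. The latter group is the stabilizer in $U$ of the point
$gB\in G/B$, so its dimension is
\[
\dim U-\dim(BgB/B)=\dim G-\dim BgB .
\]
Thus the part of $M$ lying over any one Bruhat cell has dimension at most
$\dim G+\dim V$. There are finitely many cells, so $\dim M\leq\dim G+\dim V$.
The two bounds on $\dim M$ give the lemma.
\end{proof}

Let $S_j$ be the closure of the support of the ordinary cohomology sheaf
$\calH^{-j}\calF$. It is stable under conjugation, and $\dim S_j\leq j$ because
$\calF$ is perverse. The stalk of the sheaf $R^rq_!(\calH^{-j}\calF|_B)$ at
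$t\in T$ is $H^r_c(S_j\cap tU,\calH^{-j}\calF)$, which vanishes unless
$0\le r\leq2\dim(S_j\cap tU)$. By Lemma~\ref{L:dim}, the support of this sheaf
has dimension at most $j-r$. The spectral sequence
\[
R^rq_!(\calH^{-j}\calF|_B)\ \Longrightarrow\ \calH^{r-j}(\Res\calF)
\]
now shows that $\dim\operatorname{supp}\calH^{-d}(\Res\calF)\leq d$ for every
integer $d$. By the definition of the perverse t-structure this is (3). \qed

\subsection{Proof of Theorem \ref{T:torus}}\label{SS:torus}
This argument uses only Section~\ref{SS:not}. We argue by induction on the
dimension of the torus, the case of a point being clear. We may assume that
$\calP$ is irreducible. Write the torus as $\Gm\times T'$ and let $f$ be the
projection to $T'$. By (A) and (B), $f_!\calP$ lies in perverse degrees $0$ and
$1$. If it is perverse, then $\chi(\calP)=\chi(f_!\calP)\geq0$ by induction.

Otherwise let $\calQ$ be an irreducible quotient of $\pH^1(f_!\calP)$. The
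non-zero map $f_!\calP\to\calQ[-1]$ is adjoint to a non-zero map
$\calP\to\qlb[1]\boxtimes\calQ$. Both sides are irreducible perverse sheaves, so
this map is an isomorphism, and $\chi(\calP)=0$ by \eqref{E:kunneth}. \qed

\subsection{Acknowledgements}
The proof of Lemma~\ref{L:dim} adapts R.~Steinberg's dimension count for the
variety of triples \cite{St}; see also \cite[Proposition 1.2]{Lu} and
\cite[\S3]{BY}. Proposition~\ref{P:res}(3) is Verdier dual to the Borel case of
\cite[Proposition 5.1]{BY}. Lemma~\ref{L:cell} is a form of the known principle
that the cells with $w\neq1$ contribute nothing at a generic character of $T$,
which is used for another purpose in the proof of \cite[Proposition 7.6]{BY}. A
different relation between $\Res$ and the big cell, which mixes the two kinds of
direct image, appears in \cite[\S6]{BY}. No originality is claimed for the
induction in Section~\ref{SS:torus}. The step that appears to be new is the
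proof of Proposition~\ref{P:res}(2) and its use in place of Braden's theorem.
Statement numbers in \cite{Br} and \cite{BY} refer to the arXiv versions.

\end{document}
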